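# The exact information in unmatched point clouds across scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parents form a Poisson process of intensity $n$ in dimension $d$, and their children are displaced according to a density $\sigma^{-d}f(\cdot/\sigma)$. Both clouds are observed, but the links between them are not. We determine the local limit experiment and the exact local minimax risk for $f$, whether $n\sigma^d$ tends to zero, to a constant or to infinity. The offspring law is general, and includes the case of one child per parent, where the likelihood is a permanent. One rule holds at all scales: the effective sample size at displacement $z$ is the number of children times the probability that a draw from the posterior recovers a link of displacement $z$. When $n\sigma^d\to\infty$, we also prove that regular mean-preserving parametric models are locally asymptotically normal, with Whittle's spectral information.

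## 1. Introduction

### 1.1 Information across scales

Suppose that each point of one cloud is a randomly displaced copy of a point of another, and that the links are lost. What does this loss cost a statistician who wants the displacement law?

Hoffmann and Trabs (2023) asked this for experiments indexed by an intensity $n$ and a displacement scale $\sigma$. They proposed to treat all sequences $\sigma=\sigma_n$ together, and noted that properties such as local asymptotic normality (LAN) may change with the sequence. Their main results are rates of convergence in dimension one, and their lower bound concerns Poisson numbers of children only.

This paper identifies the limit experiments and the Fisher information, in every dimension. The obstacle is the likelihood. With Poisson offspring it factorises given the parents. In general it is a sum over all possible genealogies, and when $n\sigma^d\to\infty$ every child has unboundedly many plausible parents.

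### 1.2 The model

Parents form a Poisson process $M$ of intensity $n$. Independently, each parent $x$ has a random number $K$ of children, located at $x+\sigma Z_j$, where the $Z_j$ are i.i.d. with density $f$. The children form the point process $N$. The law of $K$ is known, with
$$\mu=\mathbb EK>0,\qquad \mu_2=\mathbb EK(K-1),\qquad \mathbb EK^4<\infty .$$
Poisson $K$ gives the Cox model of Hoffmann and Trabs, and $K\equiv1$ gives their one-to-one model. We observe $(M,N)$, with law $\mathsf P^n_f$, in one of three designs:

* *periodic*: all points lie on the unit torus;
* *stationary*: the model on $\mathbb R^d$ is seen through the window $[0,1]^d$;
* *confined*: the parents lie in $[0,1]^d$ and all children are seen, as in Hoffmann and Trabs.

Let $\mathcal G$ be the set of continuous densities supported in $[-1,1]^d$. We fix $f_0\in\mathcal G$ with support in $(-1,1)^d$, and put $\Omega=\{f_0>0\}$.

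**Assumption 1.** As $n\to\infty$, we have $\sigma\to0$ and $\rho_n:=n\sigma^d\to\rho\in[0,\infty]$. In the confined design, also $n\sigma^{d+1}\to0$.

This assumption is in force throughout. We call the scale *small*, *critical* or *large* according as $\rho=0$, $0<\rho<\infty$ or $\rho=\infty$.

### 1.3 Applications and earlier work

*Example 1: Infinite-server queues.* For $d=1$ and $K\equiv1$, the clouds are the arrivals and departures of an M/G/$\infty$ queue, and large scales mean heavy traffic. Estimation goes back to Brown (1970). Brillinger (1974) and Goldenshluger (2018) use the covariance between the two streams. For the related queue-length data, Goldenshluger (2015) describes lower bounds as apparently intractable, and proves one for a Gaussian substitute.

*Example 2: Particle tracking.* Chertkov et al. (2010) estimate diffusion parameters from two unlabelled images by approximating the permanent. Recovery of the matching is studied by Kunisky and Niles-Weed (2022), its posterior law for $d=1$ by Fan, Wee and Yang (2026), and its entropy by Woo (2026). In these three papers the displacement law is not the object of inference.

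*Example 3: Broken samples.* When the pairing in a bivariate sample is lost, a fixed joint law typically cannot be estimated consistently (DeGroot and Goel, 1980; Bai and Hsing, 2005). Jiao, Wu and Xu (2025) find the threshold for testing independence. Bi, Schmitzer and Stier (2026) give parametric upper bounds for repeated broken samples, uniformly in the sample size.

To our knowledge, neither the information formula below nor a sharp lower bound for the one-to-one model at large scales has appeared before.

### 1.4 Results and organisation of the paper

Let $q_\rho(z)$ be the probability that a true link of displacement $\sigma z$ is also present in a draw from the posterior law of the genealogy under $f_0$. Define
$$
m_n(z)=\begin{cases} n\mu,&\rho=0,\\ n\mu\,q_\rho(z),&0<\rho<\infty,\\ \mu\sigma^{-d}f_0(z),&\rho=\infty,\end{cases}
\qquad\qquad v_n(z)=\frac{f_0(z)}{m_n(z)}.\tag{1}
$$
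The first and third lines are the limits of the second. We prove that, for estimating $f$ near $z$, *the two clouds are worth exactly $m_n(z)$ labelled pairs*.

Theorem 4 expresses this as convergence to a Gaussian white noise experiment, for $\rho$ outside an at most countable set. Theorem 5 expresses it as an exact minimax risk, for every $\rho$. Theorem 6 treats parametric models at large scales, including the estimation of $\sigma$ itself.

No expansion of the permanent is used. The key observation at large scales is that exchanging two children between families leaves the data unchanged. This ties each Poisson chaos kernel of a statistic to the next one.

Sections 2 and 3 state the results, Section 4 discusses them, and Section 5 contains all proofs.

## 2. Main results

### 2.1 Construction of estimators

From now on lengths are measured in units of $\sigma$. The domain has side $\ell=1/\sigma$ and volume $V=\ell^d$, and the parents have intensity $\rho_n$.

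Write $\mathsf p_x$ for a parent at $x$, $\mathsf c_y$ for a child at $y$, and $\tau_x$ for translation by $x$. The observed configuration $\omega$ is a sum of such points. A *brood* is $\zeta=\sum_{j\le K}\mathsf c_{Z_j}$, with law $Q$. The siblings of a typical child form a brood $\zeta^*$, with law $Q^*$, whose size is $k-1$ with probability $k\mathbb P(K=k)/\mu$. We write $x\to y$ if $x$ is the parent of $y$, and $\pi_{xy}=\mathbb P(x\to y\mid\omega)$.

#### The matching probability

Consider the model on $\mathbb R^d$ with intensity $\rho\in(0,\infty)$. The *environment* of a parent $x$ and a child $y$ is $\omega^{xy}=\tau_{-x}(\omega-\mathsf p_x-\mathsf c_y)$. With independent summands, put
$$P=\operatorname{Law}(\omega+\zeta^*),\qquad P^x=\operatorname{Law}(\omega+\zeta+\mathsf p_x+\tau_x\zeta^*),\qquad P_z=\int f(z-x)P^x\,dx .$$
Then $P$ is the law of the environment of a true pair, and $P_z$ that of a false pair with $y-x=z$.

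**Definition 2.** For $f(z)>0$, let
$$q_\rho(z)=f(z)\sup_U\big\{2PU-f(z)PU^2-\rho P_zU^2\big\},\tag{2}$$
where $U$ ranges over bounded functions of the environment.

**Proposition 3.** *Let $f=f_0$ and $z\in\Omega$.*

1. *For bounded $\mathcal O\subset\mathbb R^d$ and $\psi\ge0$,*
$$\mathbb E\sum_{x\in\mathcal O}\sum_y\psi(y-x)\pi_{xy}^2=\rho\mu|\mathcal O|\int\psi fq_\rho .\tag{3}$$
2. *$q_\rho(z)$ is continuous in $z$ and nonincreasing in $\rho$. The set $\mathcal E$ of those $\rho\in(0,\infty)$ at which the left limit $q_{\rho-}$ differs from $q_\rho$ is at most countable.*
3. *With $\Xi=\sum_{x\in M}f(z-x)$,*
$$q_\rho(z)\ \ge\ \mathbb E\frac{f(z)}{f(z)+\Xi}\ >\ \frac{f(z)}{f(z)+\rho}.$$
*For Poisson $K$, the first inequality is an equality and $\mathcal E$ is empty.*
4. *$q_\rho(z)\to1$ as $\rho\to0$, and $\rho q_\rho(z)\to f(z)$ as $\rho\to\infty$.*

Identity (3) gives the interpretation of $q_\rho$ used in Section 1.4.

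#### Two pair statistics

Let $W$ be a cube of integer side, concentric with the domain and at distance $r_n$ from its boundary. We let $r_n\to\infty$ so slowly that $r_n/\ell\to0$ and, in the confined design, $r_n\rho_n/\ell\to0$. For a test function $g$, always truncated to $[-2,2]^d$, set
$$\widehat m_0(g)=\frac1{\rho_n\mu|W|}\int_W\!\int g(y-x)\,\big(N(dy)-\rho_n\mu\,dy\big)\big(M(dx)-\rho_n\,dx\big),$$
$$\widehat m_U(g)=\frac1{\rho_n\mu|W|}\sum_{x\in W}\sum_y g(y-x)\,U_{y-x}(\omega^{xy}).$$
The first is an empirical cross-covariance, in the tradition of Brillinger (1974). In the second, the weights $U_z$ are uniformly bounded and *local*, meaning that they depend only on the points in a fixed bounded set. Good weights are near-maximisers of (2).

### 2.2 The limit experiment

Let $\mathcal T$ be the space of continuous, compactly supported $g$ with
$$\int g=0,\qquad\int z\,g(z)\,dz=0.\tag{4}$$
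It is dense in $L^2(\mathbb R^d)$.

**Theorem 4.** *Let $\rho\in[0,\infty]\setminus\mathcal E$ and $z_0\in\Omega$. Let $h\to0$ with $v_n(z_0)h^{-d}\to0$, and for $g\in\mathcal T$ put*
$$f_{n,g}=f_0+v_n(z_0)^{1/2}h^{-d/2}g\big((\cdot-z_0)/h\big).$$
*There are statistics $\Delta_n(g)$, linear in $g$, such that under $\mathsf P^n_{f_0}$*
$$\log\frac{d\mathsf P^n_{f_{n,g}}}{d\mathsf P^n_{f_0}}=\Delta_n(g)-\tfrac12\|g\|_2^2+o_{\mathbb P}(1),\qquad \Delta_n(g)\Rightarrow\mathcal N(0,\|g\|_2^2).$$

This is the expansion for an i.i.d. sample of size $m_n(z_0)$. We note three consequences. **1)** At large scales, more points bring no more information, and the offspring law matters only through its mean. **2)** At critical scales, the Poisson law is the least informative offspring law with a given mean. **3)** By Lemma 7 below, the cross-covariance is efficient at small and large scales. At every critical scale it is strictly inefficient, since it achieves only $f_0/(f_0+\rho)$ in place of $q_\rho$.

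### 2.3 Exact minimax optimality

Write $\mathcal Fu(\xi)=\int e^{i\xi\cdot z}u(z)\,dz$ and $|u|_s^2=(2\pi)^{-d}\int|\xi|^{2s}|\mathcal Fu|^2$. Fix $s,L>0$ and a closed cube $D\subset\Omega$, and let
$$\mathcal S(\delta)=\{f\in\mathcal G:\ |f-f_0|_s\le L,\ \|f-f_0\|_\infty\le\delta\}.$$
With $c_{s,d}=(2\pi)^{-d}\int|\xi|^s(1-|\xi|^s)_+\,d\xi$, put
$$h_n=\Big(\frac{c_{s,d}}{L^2}\int_Dv_n\Big)^{1/(2s+d)},\qquad \mathcal R_n=\Big(1+\frac{2s}d\Big)L^2h_n^{2s}.$$

**Theorem 5.** *Suppose $|f_0|_s<\infty$. For every $\rho\in[0,\infty]$,*
$$\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \Big|\,\mathcal R_n^{-1}\inf_{\widehat f}\sup_{f\in\mathcal S(\delta)}\mathbb E_f\|\widehat f-f\|_{L^2(D)}^2-1\Big|=0,$$
*where the infimum is over all estimators based on $(M,N)$.*

This is the bound of Pinsker (1980), with noise level $v_n$. It is approached by kernel estimators built from $\widehat m_0$ and $\widehat m_U$. So local computations come arbitrarily close to the best use of the full likelihood.

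## 3. The case of a parametric model

Fixed directions of perturbation involve low frequencies, where the whole second-order structure matters. Define the spectral matrix
$$\Sigma_f(\xi)=\begin{pmatrix}1&\mu\overline{\mathcal Ff(\xi)}\\ \mu\mathcal Ff(\xi)&\mu+\mu_2|\mathcal Ff(\xi)|^2\end{pmatrix}.$$
With $\Sigma=\Sigma_{f_0}$ and $\dot\Sigma=\partial_t\Sigma_{f_0+tg}|_{t=0}$, let
$$J(g)=\frac1{2(2\pi)^d}\int\operatorname{tr}\big[(\Sigma^{-1}\dot\Sigma)^2\big]\,d\xi .$$
This is Whittle's (1953) information for a Gaussian field with spectrum $\Sigma$.

**Theorem 6.** *Let $\rho=\infty$ and let $\Omega$ be convex. Let $(f_\theta)\subset\mathcal G$ be densities with a common mean. As $\theta\to0$, suppose that $f_\theta\to f_0$ uniformly, that the support of $f_\theta$ lies within distance $o(1)$ of $\Omega$, and that*
$$\big\|\sqrt{f_\theta}-\sqrt{f_0}-\tfrac\theta2\,g/\sqrt{f_0}\big\|_2=o(\theta)$$
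*for some $g\ne0$ vanishing off $\Omega$ with $\int g^2/f_0<\infty$. Then there are statistics $\Delta_n$, quadratic in $(M,N)$, such that for all $t\in\mathbb R$, under $\mathsf P^n_{f_0}$,*
$$\log\frac{d\mathsf P^n_{f_{t\sigma^{d/2}}}}{d\mathsf P^n_{f_0}}=t\Delta_n-\tfrac12t^2J(g)+o_{\mathbb P}(1),\qquad\Delta_n\Rightarrow\mathcal N(0,J(g)).$$

Three remarks follow. **1)** Pair correlations are locally asymptotically sufficient, however slowly $n\sigma^d$ diverges. **2)** For Poisson offspring, $J(g)=\mu\|g\|_2^2$. For $K\equiv1$,
$$J(g)=\frac1{(2\pi)^d}\int\Big(\frac{|\mathcal Fg|^2}{1-|\mathcal Ff_0|^2}+\frac{2\big(\operatorname{Re}(\overline{\mathcal Ff_0}\,\mathcal Fg)\big)^2}{(1-|\mathcal Ff_0|^2)^2}\Big)d\xi .$$
**3)** If $f_0$ is centred and $\sqrt{f_0}\in H^1$, the theorem applies to the dilations of $f_0$, with $g=-\operatorname{div}(zf_0)$. When the shape is known, the efficiency bound for the variance of $\widehat\sigma/\sigma$ is therefore $\sigma^d/J(g)$.

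## 4. Discussion

### 4.1 Comparison with the rates of Hoffmann and Trabs

For $d=1$, Hoffmann and Trabs state the pointwise minimax rate $\sigma\sqrt n$ on the range $n^{-(2s+1)/(2s+2)}\le\sigma<n^{-(4s+3)/(6s+6)}$. No such regime appears in (1), and the two statements do conflict.

By Lemma 7, a kernel estimator based on $\widehat m_0$ has squared error $O(h^{2s}+\sigma/h)$ on their class. This gives the rate $\sigma^{s/(2s+1)}$, which is faster in the interior of that range. In the arXiv version of their lower bound, the estimate of $\mathbb E_n[I_1(y)^2]$ uses $\sum a_k^2\le(\sum a_k)^2$ for numbers of both signs. Their upper bounds are not affected.

### 4.2 Scope

In the confined design with $n\sigma^{d+1}\not\to0$, the boundary may carry additional deconvolution information, and we do not treat that case. The periodic and stationary designs have no such restriction.

As usual in local minimax theory, the estimators are tuned to $f_0$, $s$ and $L$. We do not decide whether $\mathcal E$ is always empty.

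The common mean in Theorem 6 cannot be dropped in general. For $K\equiv1$ in the confined design, the sum of all displacements is observed.

## 5. Proofs

### 5.1 Preliminaries

The *families* $c=\mathsf p_x+\tau_x\zeta$ form a Poisson process $\eta$ with intensity $\rho_n\Lambda$, where $\Lambda=dx\otimes Q$, and $\omega=\sum_{c\in\eta}c$.

Let $\int g=0$ with $g/f$ bounded. The model $f+tg$ for $\eta$ is differentiable in quadratic mean, with score
$$S=\sum_{x\to y}(g/f)(y-x),\qquad \mathbb ES^2=n\mu\int g^2/f .$$
Differentiability passes to any statistic, and the score becomes a conditional expectation (Le Cam and Yang, 1988). So the observed score is $\sum_{x,y}(g/f)(y-x)\pi_{xy}$. We call its variance $I_n(f;g)$.

The stationary design is a function of the periodic design with side $\ell+2$. Hence upper bounds on information are needed only in the periodic and confined designs, to which the last formulas refer. For large $n$, our estimators have the same law in all three designs.

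If $\rho_n$ and $\|f\|_\infty$ are bounded, so are the factorial moment densities of up to two parents and two children. For bounded $\mathcal O$ it follows that
$$\mathbb E\sum_{\substack{(x,y)\ne(x',y')\\ x,x'\in\mathcal O}}|g(y-x)g(y'-x')|\le C_{\mathcal O}\|g\|_1^2.\tag{5}$$

**Proof of Proposition 3, parts 1–3.** The Mecke formula gives
$$\mathbb E\sum_{x\in\mathcal O}\sum_yH(y-x,\omega^{xy})\mathbf 1\{x\to y\}=\rho\mu|\mathcal O|\int f(z)\,PH(z,\cdot)\,dz .\tag{6}$$
The same holds for false pairs, with $\rho P_z$ in place of $f(z)P$. Therefore $\pi_{xy}=f(z)U^*_z(\omega^{xy})$, where $z=y-x$ and
$$U_z^*=\frac{dP}{d(f(z)P+\rho P_z)}\in[0,1/f(z)].$$
This function maximises (2), and (3) follows.

We may thus restrict (2) to $0\le U\le 1/f(z)$. In total variation, $\|P_z-P_{z'}\|\le\|f(z-\cdot)-f(z'-\cdot)\|_1$. So the functions $q_\rho$, for bounded $\rho$, are equicontinuous on compact subsets of $\Omega$.

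For $\rho'<\rho$, adding an independent configuration of intensity $\rho-\rho'$ turns the laws at $\rho'$ into those at $\rho$. Averaging $U$ over this configuration preserves $PU$ and reduces the quadratic terms. Hence $q_{\rho'}\ge q_\rho$. For $z$ in a countable dense set there are countably many jumps in all, and equicontinuity completes part 2.

On the $\sigma$-field generated by the parents, the Mecke formula gives $\rho\,dP_z=\Xi\,dP$. Restricting $U$ to that $\sigma$-field yields the first inequality of part 3, and Jensen's inequality yields the second. For Poisson $K$ we have $Q^*=Q$, so $\rho\,dP_z=\Xi\,dP$ on the full $\sigma$-field. The resulting formula is continuous in $\rho$. ∎

Part 4 is proved in Section 5.5 and is not used before.

### 5.2 Bias and variance bounds

For kernels of $k$ families, $\langle\cdot,\cdot\rangle_0$ and $\|\cdot\|_0$ refer to $Q\otimes\Lambda^{k-1}$, with the first parent fixed at the origin. We write $u^\top(c,c')=u(c',c)$.

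**Lemma 7.** *Let $g\in L^2$ be supported in $[-2,2]^d$. The following hold uniformly over densities $f$ on $[-1,1]^d$ with a common bound.*

1. *$\mathbb E\widehat m_0(g)=\int gf$, and*
$$\rho_n\mu|W|\operatorname{Var}\widehat m_0(g)=\int g^2(f+\rho_n)+O\big((1+\rho_n)\|g\|_1^2\big).$$
2. *At critical scales, $\mathbb E\widehat m_U(g)=\int g\,(fPU_z+\rho_nP_zU_z)\,dz$, and*
$$\rho_n\mu|W|\operatorname{Var}\widehat m_U(g)=\int g^2\,(fPU_z^2+\rho_nP_zU_z^2)\,dz+O(\|g\|_1^2).$$

*Proof.* Put $u_g(c,c')=\sum_{y\in c'}g(y-x)$, where $x$ is the parent of $c$, and $u=\mathbf 1_W(x)u_g$. Then
$$\rho_n\mu|W|\,\widehat m_0(g)=\sum_{c\in\eta}u(c,c)+\mathbb I_2(u),$$
where $\mathbb I_2$ is the double Wiener–Itô integral. The two terms are uncorrelated. The first has mean $\rho_n\mu|W|\int gf$ and variance $\rho_n|W|\big(\mu\int g^2f+\mu_2(\int gf)^2\big)$. The second is centred, with variance $\rho_n^2\int(u^2+uu^\top)\,d\Lambda^2$. With $\check f=f(-\cdot)$,
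$$\|u_g\|_0^2=\mu\|g\|_2^2+\mu_2\|g*\check f\|_2^2,\qquad\langle u_{|g|},u_{|g|}^\top\rangle_0\le\mu^2\big\||g|*\check f\big\|_2^2 .\tag{7}$$
Both convolution terms are $O(\|g\|_1^2)$, which proves part 1.

In part 2, the mean comes from (6). Split $W$ into unit cubes. The contributions of cubes beyond a fixed distance are independent. Among the remaining terms, (6) evaluates those with $(x,y)=(x',y')$ and (5) bounds the others. Each product of means is $O(\|g\|_1^2)$. ∎

We record two facts about weights. First, by coupling the families near the origin, for bounded local $U$ and bounded $\rho$,
$$PU\text{ and }P^xU\text{ are Lipschitz in }(\rho,f)\in\mathbb R\times L^1,\text{ uniformly in }x.\tag{8}$$
Second, bounded local functions are dense in $L^2(P+P_z)$. Rescaling a near-maximiser of (2), we find for each $z\in\Omega$ and $\varepsilon>0$ a bounded local $U$ such that, under $(\rho,f_0)$,
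$$PU=1,\qquad f_0(z)PU^2+\rho P_zU^2\le(1+\varepsilon)f_0(z)/q_\rho(z).\tag{9}$$

### 5.3 Information bounds at small and critical scales

Define $v_n^-$ as in (1), with $q_{\rho-}$ in place of $q_\rho$. The lower bounds in Theorems 4 and 5 rest on the following statement.

**Proposition 8.** *Let $f_n\in\mathcal G$ converge uniformly to $f_0$. Let each $g_n$ be bounded and satisfy (4), with $\|g_n\|_2=1$ and supports shrinking to $z_0\in\Omega$. Then*
$$\limsup_n\ v_n^-(z_0)\,I_n(f_n;g_n)\le1 .$$

Note that $\|g_n\|_1\to0$. For $\rho=0$ the claim follows from $I_n\le\mathbb ES^2$.

For $0<\rho<\infty$, consider the confined model on a block $\mathcal O=[0,R)^d$. Define $q^R_\rho$ as the average over $x\in\mathcal O$ of (2), with all parents in $P$ and $P_z$ confined to $\mathcal O-x$. The proof of Proposition 3 shows that $q^R_\rho$ satisfies (3) in the block model, is nonincreasing in $\rho$, and is equicontinuous in $z$ uniformly in $R$. For fixed $R$ the laws involved are continuous in total variation, so $q^R$ is jointly continuous in $(\rho,f,z)$.

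**Lemma 9.** *For $f=f_0$ and $z\in\Omega$, $\limsup_{R\to\infty}q_\rho^R(z)\le q_{\rho-}(z)$.*

The proof adapts the entropy argument of El Alaoui and Montanari (2019) for amenable graphs. Here, revealing a family simply removes it from the problem.

*Proof.* Let $\mathcal O^-=(1,R-1)^d$. Take i.i.d. families $c_1,c_2,\dots$ with parents $x_i$ uniform on $\mathcal O$, and let $o_i$ count the children of $c_i$ outside $\mathcal O^-$. Let $\mathcal A_a$ be generated by $x_1,\dots,x_a$ and the unlabelled children of $c_1,\dots,c_a$ in $\mathcal O^-$. Consider the conditional entropy
$$H_a=H(o_1,\dots,o_a\mid\mathcal A_a).$$
We have $o_i=0$ unless $x_i$ is within distance 2 of $\partial\mathcal O$, and $o_i$ has conditional mean at most $\mu$. So $H_a\le Ca/R$. Conditioning also on $c_a$ leaves the same problem with $a-1$ families. Hence the conditional mutual information is
$$I(c_a;\,o_1,\dots,o_a\mid\mathcal A_a)=H_a-H_{a-1}.$$

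For $y\in\mathcal O^-$, let $\pi^-_{xy}$ be the probability of $x\to y$ given $\mathcal A_a$. Let $\pi^+_{xy}$ be its probability given also $o_1,\dots,o_a$. If $\Delta$ is the total variation distance between the two conditional laws of $c_a$, then
$$\sum_y(\pi^+_{x_ay}-\pi^-_{x_ay})^2\le\Delta\sum_y(\pi^+_{x_ay}+\pi^-_{x_ay}).$$
By the Cauchy–Schwarz and Pinsker inequalities, the expectation is at most $C(H_a-H_{a-1})^{1/2}$.

Now let $a$ be Poisson with mean $rR^d$. Then
$$\varepsilon_R(r):=\frac1{r\mu R^d}\,\mathbb E\sum_{x,y}(\pi^+_{xy}-\pi^-_{xy})^2\le C\big(\mathbb E[H_{a+1}-H_a]\big)^{1/2}.$$
Since $\partial_r\mathbb EH_a=R^d\,\mathbb E[H_{a+1}-H_a]$, we get $\int_0^\rho\varepsilon_R(r)^2\,dr\le C/R$.

Given the parents and the $o_i$, the positions of the outer children are independent of the inner children and their links. So the block posterior is a conditional expectation of $\pi^+$. Every child in $\mathcal O^-$ of the model on $\mathbb R^d$ has its parent in $\mathcal O$. So $\pi^-$ is a conditional expectation of the posterior on $\mathbb R^d$. Jensen's inequality, orthogonality and (3) give, for $0\le\psi\le1$,
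$$\int\psi fq^R_r\le\int\psi fq_r+\varepsilon_R(r)+C/R .$$
The last term accounts for the outer children. Averaging over $r\in[\rho',\rho]$ and using monotonicity, we obtain $\int f(q^R_\rho-q_{\rho'})_+\to0$ for every $\rho'<\rho$. Equicontinuity turns this into the pointwise claim. ∎

**Proof of Proposition 8 for $0<\rho<\infty$.** Tile the domain by blocks of side $R$, leaving a volume $O(R\ell^{d-1})$. Reveal the block from which each child comes, and reveal all families of the leftover parents. This gives a more informative product experiment.

Expand the square of the score of one block, using (3) on the diagonal and (5) off it. We obtain
$$I_n(f_n;g_n)\le n\mu\int g_n^2\,\frac{q^R_{\rho_n}}{f_n}+C_RV\|g_n\|_1^2+O(R\ell^{d-1}),$$
where $q^R_{\rho_n}$ is computed under $f_n$. Hence $\limsup I_n/(n\mu)\le q^R_\rho(z_0)/f_0(z_0)$. Let $R\to\infty$ and apply Lemma 9. ∎

### 5.4 Information bounds at large scales

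Let $\rho_n\to\infty$, and let $f=f_n$ converge uniformly to $f_0$.

#### The exchange identities

We have $I_n^{1/2}=\sup\mathbb E[FS]$, over bounded functions $F$ of the configuration with $\operatorname{Var}F\le1$. Fix such an $F=F_n$. Put $\mathsf D_cF(\omega)=F(\omega+c)-F(\omega)$ and $a_k(c_1,\dots,c_k)=\mathbb E\,\mathsf D_{c_1}\cdots\mathsf D_{c_k}F$. The Fock space identity (Last and Penrose, 2011, Theorem 1.1) states that
$$\operatorname{Var}F=\sum_{k\ge1}\frac{\rho_n^k}{k!}\int a_k^2\,d\Lambda^k .$$
Define the spatial averages
$$A_k(c_1,\dots,c_k)=\rho_nV^{-1/2}\int a_k(\tau_tc_1,\dots,\tau_tc_k)\,dt .$$
The integral is over the torus, or over $W$ in the confined design. We consider only families within distance $r_n/2$ of the origin. By Cauchy–Schwarz,
$$\|A_2\|_0^2\le2,\qquad\|A_3\|_0^2\le6/\rho_n.\tag{10}$$

Suppose that $c_1+c_2=c_3+c_4$ as configurations. Then $F(\omega+c_1+c_2)=F(\omega+c_3+c_4)$. Expanding this, and the same equality for $\mathsf D_eF$ with any family $e$, gives
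$$A_1(c_1)+A_1(c_2)+A_2(c_1,c_2)=A_1(c_3)+A_1(c_4)+A_2(c_3,c_4),\tag{11}$$
$$A_2(c_1,e)+A_2(c_2,e)+A_3(c_1,c_2,e)=A_2(c_3,e)+A_2(c_4,e)+A_3(c_3,c_4,e).\tag{12}$$

On the torus the $A_k$ are translation invariant. In the confined design, $\sup_{|t|\le C}|A_k\circ\tau_t-A_k|$ is bounded by the corresponding integral of $|a_k|$ over a layer of volume $O(\ell^{d-1})$. Its squared $\|\cdot\|_0$-norm is therefore $O(\rho_n^{2-k}/\ell)=o(1)$, for $k=1,2,3$. Below, shifted kernels are only integrated against functions of bounded norm, so each use of invariance costs $o(1)$. We omit these terms.

To a pair $(x,y)$ attach the family $\mathsf p_x+\mathsf c_y+\tau_x\zeta^*$. Let $B_k((x_1,y_1),\dots,(x_k,y_k))$ be the mean of $A_k$ over independent such families, and put $b(z)=B_1((0,z))$. Cauchy–Schwarz and $\mathbb EK^2<\infty$ give, with $x_1=0$ and the other points integrated out,
$$\int B_k^2\prod_if(y_i-x_i)\le C\|A_k\|_0^2.\tag{13}$$
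By the Mecke formula,
$$\mathbb E[FS]=\mu\sqrt V\int gb+o(\sqrt V)\Big(\int g^2/f\Big)^{1/2}.\tag{14}$$
The remainder comes from the parents outside $W$ in the confined design.

Exchanging the children $y$ and $y'$ in (11) gives
$$b(y-x)+b(y'-x')-b(y'-x)-b(y-x')=B_2((x,y'),(x',y))-B_2((x,y),(x',y')).\tag{15}$$
In particular,
$$b(w)+b(w+u+v)-b(w+u)-b(w+v)=B_2((0,w+u),(-v,w))-B_2((0,w),(-v,w+u)).\tag{16}$$

Let $\kappa_0$ be a smooth even density with small support, and let $\kappa=\kappa_0*\kappa_0*\kappa_0$.

**Lemma 10.** *(i) Let $G\subset\Omega$ be compact and convex. There is a compact set $\mathcal K$, on which both displacements lie in $\Omega$, such that any $(b,B_2)$ obeying (16) satisfies, for some affine function $l$,*
$$\sup_G|\nabla^2(\kappa*b)|+\|b-l\|_{L^2(G)}\le C\|B_2\|_{L^2(\mathcal K)} .$$
*(ii) Let $\Omega$ be convex, and let the support of $f_n$ lie within distance $o(1)$ of $\Omega$. Then for large $n$ and all $g$ satisfying (4) with $g/f_n$ bounded,*
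$$I_n(f_n;g)\le CV\int g^2/f_n .$$

*Proof.* (i) Integrate (16) against $\kappa_0(w-z)\,\partial_i\kappa_0(u)\,\partial_j\kappa_0(v)$. On the left only $b(w+u+v)$ survives, and it gives $\partial_i\partial_j(\kappa*b)(z)$. This bounds the Hessian on a convex neighbourhood of $G$. There, $\kappa*b$ is within $C\|B_2\|_{L^2(\mathcal K)}$ of an affine function $l=\kappa*l$. Integrating (16) against $\kappa(u)\kappa(v)$ bounds $b-2\kappa*b+\kappa*\kappa*b$ in $L^2(G)$, and (i) follows.

(ii) Choose a ball $B(w_0,4\varepsilon)\subset\Omega$, and let $G$ consist of the points of $\Omega$ at distance at least $\varepsilon/2$ from $\partial\Omega$. Let $w$ be within $\varepsilon$ of $\Omega$, let $w'\in B(w_0,\varepsilon)$, and let $|r|\le\varepsilon/2$. By convexity, $(w+w')/2\pm r\in G$.

Apply (16) to $b-l$, taking these two points for $w+u$ and $w+v$, so that $w+u+v=w'$. Solve for $(b-l)(w)$, square, and integrate against $f_n(w)\,dw\,dw'\,dr$. By (i), (10) and (13), we get $\int(b-l)^2f_n\le C$. Since $\int gl=0$, the claim follows from (14). ∎

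**Proof of Proposition 8 for $\rho=\infty$.** Write $g=g_n$. By (14), we must show that $\limsup|\int gb|\le\mu^{-1/2}$. Take the support of $\kappa$ so small that all distinguished displacements below lie in a closed ball in $\Omega$ around $z_0$.

*Step 1: From the first kernel to the second.* In (15) take $(x,y)=(0,z)$ and $(x',y')=(-v,z_0+u)$, and integrate against $g(z)\kappa(u)\kappa(v)$. Terms free of $z$ vanish, so
$$\int gb=\int g\,(\kappa*b)+\Gamma_1-\Gamma_2,$$
where
$$\Gamma_1=\int g(z)\kappa(u)\kappa(v)\,B_2((0,z_0+u),(-v,z)),\qquad \Gamma_2=\int g(z)\kappa(u)\kappa(v)\,B_2((0,z),(-v,z_0+u)).$$
By (4), Taylor's formula and Lemma 10(i), we have $\int g\,(\kappa*b)\to0$.

For $\Gamma_2$, repeat the same exchange in (12), with new variables $u',v'$ and with $e$ attached to $(-v,z_0+u)$. By (10) and (13),
$$\Gamma_2=\int g(z)\kappa(u)\kappa(v)\kappa(v')\,B_2((-v',z),(-v,z_0+u))+O(\rho_n^{-1/2}).$$
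For fixed $z$, the variables $(u,v,v')$ parametrise the four points modulo translation. So the integral over them is $O(1)$, uniformly in $z$. Hence $\Gamma_2=O(\|g\|_1)+o(1)\to0$.

*Step 2: The other family members do not matter.* A *remainder* $\mathsf r$ is a family with one child removed, seen from that child. Its natural law $Q'$ is that of $\tau_{-Z}(\mathsf p_0+\zeta^*)$.

Call a law of broods or remainders *regular* if two conditions hold. It charges finitely many family sizes, all possible under $K$. For each size it has a continuous Lebesgue density, compactly supported in the set where all displacements lie in $\Omega$. For independent $\zeta\sim\nu$ and $\mathsf r\sim\nu'$ with regular laws, put
$$\Gamma(\nu,\nu')=\int g(z)\,\mathbb EA_2(\mathsf p_0+\zeta,\ \mathsf c_z+\tau_z\mathsf r)\,dz .$$
We claim that, up to $o(1)$, this does not depend on $(\nu,\nu')$.

By uniform continuity of the densities, Cauchy–Schwarz and (10), replacing $\tau_z\mathsf r$ by $\tau_{z_0}\mathsf r$ costs $o(1)$. Let $\mathsf r'$ have another regular law, and let $y'$ be uniform on a small fixed ball around $z_0$. Apply (12), with $e=\mathsf p_0+\zeta$, to
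$$(\mathsf c_z+\tau_{z_0}\mathsf r)+(\mathsf c_{y'}+\tau_{z_0}\mathsf r')=(\mathsf c_{y'}+\tau_{z_0}\mathsf r)+(\mathsf c_z+\tau_{z_0}\mathsf r').$$
Take expectations and integrate against $g(z)$. The terms free of $z$ vanish. With $z$ uniform on the same ball, each triple of families has a bounded density with respect to $Q\otimes\Lambda^2$. So the $A_3$ terms are $O(\|g\|_2\|A_3\|_0)=o(1)$. This proves the claim for $\nu'$.

For $\nu$, translate by $-z$, so that the integrand becomes $A_2(\mathsf p_{-z}+\tau_{-z}\zeta,\ \mathsf c_0+\mathsf r)$. Replace $\tau_{-z}\zeta$ by $\tau_{-z_0}\zeta$. The same argument now applies, exchanging the parent at $-z$ with an auxiliary parent uniform near $-z_0$.

*Step 3: The constant.* Form $Q_\delta,Q^*_\delta,Q'_\delta$ from $Q,Q^*,Q'$ by discarding sizes above $1/\delta$ and replacing $f_n$ by $(f_0-\delta)_+$. For large $n$ these measures are dominated by the original ones. They are regular after normalisation, and their masses tend to 1 as $\delta\to0$.

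By Cauchy–Schwarz as in (13), replacing $Q^*$ by $Q_\delta^*$ changes $\Gamma_1$ by an amount that tends to 0 with $\delta$, uniformly in large $n$. After this replacement, $\Gamma_1$ is of the form $\Gamma(\nu,\nu')+o(1)$, up to normalisation. By Step 2, it suffices to bound $\Gamma(Q_\delta,Q'_\delta)$.

By size-biasing, $\mu\,\Gamma(Q_\delta,Q_\delta')=\langle A_2,u\rangle_0$ for a translation invariant kernel with $|u|\le u_{|g|}$. Since $A_2$ is symmetric, (7) and (10) give
$$\mu\,|\Gamma(Q_\delta,Q'_\delta)|\le\sqrt2\,\big\|\tfrac12(u+u^\top)\big\|_0\le\big(\mu+O(\|g\|_1^2)\big)^{1/2}.$$
Let $n\to\infty$ and then $\delta\to0$. ∎

### 5.5 Proofs of local asymptotic normality

The next lemma shows that near-equality in the Cramér–Rao bound forces LAN, including the central limit theorem.

**Lemma 11.** *Consider the models $f_0+tg_n$, where $\int g_n=0$ and $\|g_n/f_0\|_\infty\to0$, and let $J>0$. Suppose that, locally uniformly in $t$:*

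* *the Fisher information is at most $J+o(1)$;*
* *for each $\varepsilon>0$ there are statistics $T_n$ with $\partial_t\mathbb E_tT_n\to1$ and $\operatorname{Var}_tT_n\le(1+\varepsilon)/J+o(1)$.*

*Then the log-likelihood ratio is $t\Delta_n-t^2J/2+o_{\mathbb P}(1)$, with $\Delta_n\Rightarrow\mathcal N(0,J)$. For $\Delta_n$ one may take the score at $0$, or $J(T_n-\mathbb E_0T_n)$ with $\varepsilon\to0$ slowly.*

*Proof.* Let $s_t$ be the score and $p_t$ the likelihood ratio. Since $\mathbb E_t[s_tT_n]=\partial_t\mathbb E_tT_n$,
$$\mathbb E_t\big(s_t-J(T_n-\mathbb E_tT_n)\big)^2\le\varepsilon J+o(1).$$
Let $\varepsilon\to0$ slowly and put $\Delta_n=J(T_n-\mathbb E_0T_n)$. Then $\mathbb E_t(s_t-\Delta_n+tJ)^2\to0$, locally uniformly in $t$.

With $e_t=\exp(t\Delta_n-t^2J/2)$, we have $\partial_t(p_t/e_t)=(s_t-\Delta_n+tJ)\,p_t/e_t$. Hence, for every $A$,
$$\mathbb E_0\big[|p_t/e_t-1|;\ |\Delta_n|\le A\big]\le C_{A,t}\int_{-|t|}^{|t|}\mathbb E_u|s_u-\Delta_n+uJ|\,du\to0 .$$
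The sequence $\Delta_n$ is tight under each parameter $t$. This gives the expansion. It also shows that every limit law $\nu$ of $\Delta_n$ under $t=0$ satisfies $\int e^{tx-t^2J/2}\nu(dx)=1$ for all $t$. So $\nu=\mathcal N(0,J)$. ∎

**Proof of Theorem 4.** We may take $\|g\|_2=1$. Put $g_h=h^{-d/2}g((\cdot-z_0)/h)$ and $v=v_n(z_0)$. We apply Lemma 11 to $f_t=f_0+t\sqrt v\,g_h$, with $J=1$. Proposition 8 gives the information bound, because $v_n^-=v_n$.

For $\rho\in\{0,\infty\}$, Lemma 7 shows that $T_n=\widehat m_0(g_h)/\sqrt v$ is suitable.

For critical $\rho$, take $T_n=\widehat m_U(g_h)/\sqrt v$, with $U$ from (9) at $z_0$. The variance bound follows from Lemma 7 and (8). With $k_t(x)=P^xU$, and all laws computed under $f_t$,
$$\mathbb E_tT_n=v^{-1/2}\int g_h\,\big(f_t\,PU+\rho_n\,f_t*k_t\big).$$
By (8), $PU$ and $k_t$ are Lipschitz in $t$ with constant $O(\sqrt v\,\|g_h\|_1)$. Hence $\partial_t\mathbb E_tT_n=PU+O(\|g_h\|_1^2)\to1$.

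Finally, the score at $0$ is linear in $g$. ∎

**Proof of Proposition 3, part 4.** Part 3 gives the limit at $0$ and the lower bound at infinity. For any fixed $\rho$, the Cramér–Rao inequality for the statistics just used gives, on the torus,
$$\liminf_n I_n(f_0;g_h)/V\ge\rho\mu\, q_\rho(z_0)/f_0(z_0).$$
Take a diagonal sequence with $\rho\to\infty$ and apply Proposition 8. It follows that $\limsup\rho q_\rho(z_0)\le f_0(z_0)$. ∎

**Proof of Theorem 6.** The hypotheses imply (4). Also $\det\Sigma\ge\mu(1-|\mathcal Ff_0|^2)\ge c\,(|\xi|^2\wedge1)$, while (4) gives $|\mathcal Fg(\xi)|\le C|\xi|^2\|g\|_1$. So $J$ is a finite quadratic form on such $g$, continuous in $L^2(1/f_0)$.

In Steps 1–3 we assume that $g$ is continuous with compact support in $\Omega$, and we treat the model $f_0+t\sigma^{d/2}g$.

*Step 1: A limiting variational problem.* By Lemma 10(i) and the Riesz theorem, there is $\Phi\in L^2(\mathcal K)$ with $\int gb=\int\Phi B_2$ whenever (16) holds. Equivalently,
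$$\mu\int gb=\langle A_2,\Phi^\sharp\rangle_0,\qquad \Phi^\sharp(c,c')=\mu^{-1}\sum_{y\in c,\ y'\in c'}\Phi((0,y),(x',y')),\tag{17}$$
where $0$ and $x'$ are the parents of $c$ and $c'$.

Let $\mathcal H$ be the space of symmetric, translation invariant kernels with $\|A\|_0<\infty$ under $f_0$ such that
$$A(c_1,e)+A(c_2,e)=A(c_3,e)+A(c_4,e)$$
for almost every exchange of two children, or of two parents, that keeps all displacements in $\Omega$.

For bounded $t$, the densities of $Q\otimes\Lambda$ relative to $t=0$ tend to 1, uniformly on families of bounded size. Large families contribute uniformly little to $\|\Phi^\sharp\|_0$. By (10) and (12), each subsequence of the kernels $A_2$ therefore has a local weak limit $A\in\mathcal H$ with $\|A\|_0^2\le2$, and the right side of (17) converges. By (14), locally uniformly in $t$,
$$\limsup I_n/V\le J^*:=\sup_{A\in\mathcal H}\frac{2\langle A,\Phi^\sharp\rangle_0^2}{\|A\|_0^2}.$$

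*Step 2: Pair kernels are dense in $\mathcal H$.* Let $\beta(p,p')$ be a symmetric function of two points, which for each pair of types is a smooth compactly supported function of $p'-p$. Put
$$A_1^\beta(c)=\tfrac12\sum_{p\ne p'\in c}\beta(p,p'),\qquad A_2^\beta(c,c')=\sum_{p\in c,\ p'\in c'}\beta(p,p').$$
These kernels satisfy (11), and $A_2^\beta\in\mathcal H$.

Let $e_\xi(c)=(e^{i\xi\cdot x},\sum_{y\in c}e^{i\xi\cdot y})^\top$, so that $\Sigma=\mathbb E\,e_\xi e_\xi^*$. With $\widetilde\beta$ the Hermitian matrix of Fourier transforms of $\beta$,
$$A_2^\beta(c,c')=(2\pi)^{-d}\int e_\xi(c)^*\,\widetilde\beta(\xi)\,e_\xi(c')\,d\xi .$$

For $A\in\mathcal H$, consider the $L^2$ Fourier transform $\Psi(c')=\int A(c,\tau_tc')e^{-i\xi\cdot t}\,dt$, for almost every $c$ and $\xi\neq0$. It satisfies $\Psi\circ\tau_t=e^{i\xi\cdot t}\Psi$, and it inherits the exchange relation.

By that relation, the distributional gradient of $\Psi$ in the position $y$ of a child depends on $y$ alone. By equivariance it equals a constant vector times $e^{i\xi\cdot y}$. This vector is parallel to $\xi$, since a gradient has no curl. The same holds for the position of the parent. So $\Psi$ differs from a linear form in $e_\xi(c')$ by a locally constant equivariant function. Such a function vanishes, because $\xi\ne0$.

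By symmetry, the transform of $A$ has the form $e_\xi(c)^*T(\xi)e_\xi(c')$ for a matrix $T(\xi)$. If $A$ is orthogonal to all $A_2^\beta$, Plancherel's identity makes this transform orthogonal to every kernel of the same form, for almost every $\xi$. Hence $A=0$, which proves density.

*Step 3: Identification and attainment.* By (17) and Plancherel's identity,
$$\langle A_2^\beta,\Phi^\sharp\rangle_0=\partial_t\!\int A_1^\beta\,dQ_{f_0+tg}\Big|_{t=0}=\frac1{2(2\pi)^d}\int\operatorname{tr}(\widetilde\beta\dot\Sigma),\qquad\|A_2^\beta\|_0^2=\frac1{(2\pi)^d}\int\operatorname{tr}\big[(\widetilde\beta\Sigma)^2\big].$$
Cauchy–Schwarz gives $J^*=J(g)$, approached as $\widetilde\beta\to\Sigma^{-1}\dot\Sigma\Sigma^{-1}$.

Centre $M$ and $N$ by their intensities $\rho_n$ and $\rho_n\mu$. Let $T^\beta$ be half the double integral of $\beta$ against the centred measures, over $W\times W$ without the diagonal. With $\beta$ restricted to $W\times W$,
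$$T^\beta=\sum_{c\in\eta}A_1^\beta(c)+\tfrac12\mathbb I_2(A_2^\beta).$$
The first term has variance $O(\rho_nV)$, as $\mathbb EK^4<\infty$. Therefore
$$\partial_t\mathbb E_tT^\beta=\rho_n\sqrt V\big(\langle A_2^\beta,\Phi^\sharp\rangle_0+o(1)\big),\qquad\operatorname{Var}_tT^\beta=\rho_n^2V\big(\tfrac12\|A_2^\beta\|_0^2+o(1)\big).$$
After normalising $T^\beta$, Lemma 11 applies.

*Step 4: General models.* Approximate $g$ in $L^2(1/f_0)$ by functions $g'$ of the kind just treated, satisfying (4). Put $f=f_{t\sigma^{d/2}}$ and $f'=f_0+t\sigma^{d/2}g'$. These densities have the same mean, and $(1-u)f+uf'\ge\min(u,1-u)(f+f')$.

Integrating the square root of the bound in Lemma 10(ii) along this segment bounds the Hellinger distance:
$$d_H(\mathsf P^n_f,\mathsf P^n_{f'})\le C\sqrt V\,\big\|\sqrt f-\sqrt{f'}\big\|_2\le C|t|\,\|g-g'\|_{L^2(1/f_0)}+o(1).$$
Let $g'\to g$ slowly with $n$. The two likelihood ratios then differ by $o_{\mathbb P}(1)$, and $J(g')\to J(g)$. ∎

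### 5.6 Proof of Theorem 5

Write $h=h_n$ and $\bar v=\int_Dv_n$, so that $c_{s,d}\,\bar v\,h^{-d}=L^2h^{2s}$. Polar coordinates give
$$(2\pi)^{-d}\!\int(1-|\xi|^s)_+^2\,d\xi=\frac{2s}d\,c_{s,d},\qquad(2\pi)^{-d}\!\int(1-|\xi|^s)_+\,d\xi=\Big(1+\frac{2s}d\Big)c_{s,d}.\tag{18}$$

#### Upper bound

Fix $\varepsilon\in(0,1)$. For $\rho\in\{0,\infty\}$, put $\widehat m_1=\widehat m_0$.

For critical $\rho$, put $\widehat m_1=\widehat m_U$ with a finite sum $U_z=\sum_i\chi_i(z)U_i$. Here the $\chi_i\ge0$ are smooth, supported in $(-2,2)^d$, and sum to 1 on $[-1,1]^d$. The $U_i$ are bounded and local, with $PU_i=1$ under $(\rho,f_0)$. By (9), compactness and convexity, we can arrange that
$$f_0(z)PU_z^2+\rho P_zU_z^2\le(1+2\varepsilon)f_0(z)/q_\rho(z)\qquad\text{for }z\text{ near }D .$$

Define kernels by $\mathcal F\psi_0=\mathbf 1_{|\xi|\le\varepsilon}$ and $\mathcal F\psi_1=(1-|\xi|^s)_+\mathbf 1_{|\xi|>\varepsilon}$. With $\psi_{j,h}=h^{-d}\psi_j(\cdot/h)$, set
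$$\widehat f(z)=\widehat m_0\big(\psi_{0,h}(z-\cdot)\big)+\widehat m_1\big(\psi_{1,h}(z-\cdot)\big).$$
By a diagonal argument, it suffices to bound the risk along sequences $f_n\in\mathcal S(\delta_n)$ with $\delta_n\to0$.

*Bias.* By Lemma 7, $\mathbb E\widehat f=(\psi_{0,h}+\psi_{1,h})*f_n+\psi_{1,h}*\varrho_n$. Here $\varrho_n=0$ except at critical scales, where
$$\varrho_n=\sum_i\chi_i\big[(PU_i-1)f_n+\rho_n\,f_n*k_{i,n}\big],\qquad k_{i,n}(x)=P^xU_i\,\mathbf 1_{[-3,3]^d}(x),$$
with the laws computed under $(\rho_n,f_n)$.

By (8), $PU_i\to1$, and $k_{i,n}$ converges in $L^1$. The $f_n$ are bounded in $H^s$ and converge in $L^2$. By the Riemann–Lebesgue lemma, $\varrho_n$ therefore converges in $H^s$. Since $\psi_{1,h}$ keeps only frequencies above $\varepsilon/h$, we get $\|\psi_{1,h}*\varrho_n\|_2=o(h^s)$.

Moreover, $|1-\mathcal F\psi_0-\mathcal F\psi_1|\le|\xi|^s\mathbf 1_{|\xi|>\varepsilon}$ and $|f_0|_s<\infty$. So the bias has $L^2$ norm at most $(L+o(1))h^s$.

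*Variance.* The truncated test functions have $L^1$ norm $o(h^{-d/2})$, and their squares concentrate at $z$. By Lemma 7 and (8), the second term of $\widehat f$ has integrated variance at most $(1+2\varepsilon+o(1))\,\bar vh^{-d}\|\psi_1\|_2^2$. The first has integrated variance at most $C\varepsilon^d\,\bar vh^{-d}$.

Letting $\varepsilon\to0$ and using (18) gives the upper bound $\mathcal R_n$.

#### Lower bound

We follow the van Trees route to Pinsker's bound (Belitser and Levit, 1995). We first prove the bound with $v_n^-$ in place of $v_n$, and define $h,\bar v,\mathcal R_n$ accordingly.

*The perturbations.* Fix $\varepsilon\in(0,1)$. Choose a smooth $\chi$, compactly supported in $(0,1+\varepsilon)^d$, with $\sum_{j\in\mathbb Z^d}\chi(\cdot-j)^2=1$. The functions
$$\varphi_k(z)=\chi(z)\big(\cos 2\pi k\cdot z+\sin2\pi k\cdot z\big),\qquad k\in\mathbb Z^d,$$
are orthonormal. Their moments of orders 0 and 1 tend to 0 as $|k|\to\infty$. Cancel these moments with $d+1$ fixed smooth functions supported in $(0,1+\varepsilon)^d\setminus\operatorname{supp}\chi$. This gives functions $\phi_k$ satisfying (4), with $\langle\phi_k,\varphi_{k'}\rangle=\mathbf 1_{k=k'}$ and, as $|k|\to\infty$,
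$$\|\phi_k\|_2\to1,\qquad|\phi_k|_s\sim|2\pi k|^s .$$

For a large fixed $R$, fill $D$, up to volume $o(1)$, with a grid of cubes $z_j+Rh\,(0,1+\varepsilon)^d$. Let $\phi_{jk}$ and $\varphi_{jk}$ be the copies of $\phi_k$ and $\varphi_k$ on cube $j$, with the same $L^2$ norms. Keep those $k$ for which $\xi_k=2\pi k/R$ satisfies $\varepsilon<|\xi_k|<1$.

*The prior.* Set
$$f_\theta=f_0+\sum_{j,k}\theta_{jk}\phi_{jk},\qquad\theta_{jk}=\big(v_n^-(z_j)(|\xi_k|^{-s}-1)\big)^{1/2}\,\Theta_{jk}.$$
The $\Theta_{jk}$ are i.i.d., with a smooth, symmetric, compactly supported density of variance at most 1 and Fisher information at most $1+\varepsilon$. Then $\|f_\theta-f_0\|_\infty=O(h^s)$.

For large $R$, Riemann sums give $\limsup_n\mathbb E|f_\theta-f_0|_s^2<L^2$, the slack coming from a factor $(1+\varepsilon)^{-d}$.

Next, expand $|f_\theta-f_0|_s^2$ over unordered pairs of cubes. There are $O(h^{-2d})$ terms, and they are uncorrelated. Each is $O(h^d)$ times a factor that tends to 0 with the lattice distance between the cubes, by the Riemann–Lebesgue lemma. So the variance tends to 0. For each $\delta$, it follows that $f_\theta\in\mathcal S(\delta)$ with prior probability tending to 1.

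*The Bayes risk.* Put $\widehat\theta_{jk}=\langle\widehat f-f_0,\varphi_{jk}\rangle$, clipped to the range of the prior. By Bessel's inequality, the loss is at least $\sum(\widehat\theta_{jk}-\theta_{jk})^2$. This sum is always $O(h^{2s})$, so parameters outside $\mathcal S(\delta)$ contribute $o(h^{2s})$ to its mean.

By Proposition 8, applied along arbitrary sequences, the information about $\theta_{jk}$ is at most $(1+\varepsilon)/v_n^-(z_j)$. This holds uniformly in $j$, $k$ and $\theta$, for large $R$ and then large $n$.

The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk from below by the reciprocal of the sum of the mean information and the prior information. Hence
$$\mathbb E(\widehat\theta_{jk}-\theta_{jk})^2\ge(1+\varepsilon)^{-1}v_n^-(z_j)\,(1-|\xi_k|^s).$$
Sum over $j$ and $k$, and let $n\to\infty$, $R\to\infty$ and $\varepsilon\to0$ in this order. By (18), we obtain $\mathcal R_n$. This proves the theorem for $\rho\notin\mathcal E$.

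*Exceptional densities.* Let $\rho\in\mathcal E$. For $\lambda>1$, put $f^\lambda=\lambda^{-d}f_0(\cdot/\lambda)$. As $\lambda\downarrow1$, we have $f^\lambda\to f_0$ uniformly and in $H^s$. So for $\lambda$ close to 1, $\mathcal S(\delta)$ contains the class centred at $f^\lambda$ with radii $L-|f^\lambda-f_0|_s$ and $\delta/2$.

Dilating the displacements is equivalent to raising the intensity. Indicating the density in brackets, we thus have
$$q_{\rho-}[f^\lambda](z)=q_{(\rho\lambda^d)-}[f_0](z/\lambda)\le q_\rho[f_0](z/\lambda).$$
Apply the bound already proved at the centre $f^\lambda$, and let $\lambda\downarrow1$. This gives the lower bound with $q_\rho$. ∎
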